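# Inference in the Bradley–Terry model for team comparisons with a growing number of players

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the team model of Huang, Weng and Lin, the strength of a team is the sum of the strengths of its members, and only the winning team is observed. The log-likelihood is not concave in general. We study the model for $n$ players and $N$ games between random teams of any size $k\le n/2$. When $N\ge Ckn\log n$, we show that the maximum likelihood estimator (MLE) exists, is unique, and has $\ell_\infty$-error of order $(kn\log n/N)^{1/2}$. No estimator has a better rate, even under an adaptive schedule. The likelihood has no other stationary point above any fixed small floor on the strengths, so a minorization–maximization algorithm with such a floor converges to the MLE from every starting point. Under the same sample size condition, the coordinates of the MLE are asymptotically normal and efficient. Consistency and normality are extended to logistic and probit team models.

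**Key words:** Asymptotic normality, Bradley–Terry model, Consistency, Nonconcave likelihood, Team comparisons.

**Mathematics Subject Classification:** 62J15, 62F12, 62E20.

## 1 Introduction

Many competitions are played between teams whose members change from game to game. Doubles tennis, bridge and online games are examples. The record shows which team won, whereas the aim is to rank the players. The Bradley–Terry model (Bradley and Terry, 1952) covers teams of size one. Huang, Weng and Lin (2006) extended it by giving player $i$ a strength $\pi_i>0$ and setting
$$
\mathbb P(A\text{ beats }B)=\frac{\pi(A)}{\pi(A)+\pi(B)},\qquad \pi(A)=\sum_{i\in A}\pi_i, \tag{1}
$$
for disjoint teams $A$ and $B$. They also used (1) to combine binary classifiers into multi-class probabilities. The same formula describes a choice between two objects in the elimination-by-aspects model (Tversky, 1972), with aspects in place of players.

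Two features separate (1) from the classical model. First, the log-likelihood is not concave in general, so a solution of the likelihood equations need not be the MLE. Second, the Fisher information is not a graph Laplacian, because teammates and opponents produce entries of opposite signs. Each off-diagonal row sum of absolute values can be about $2k-1$ times the diagonal entry. Arguments based on diagonal dominance or a maximum principle are therefore unavailable.

We let the number of players grow and allow the team size to grow with it. Our contributions are as follows.

- We prove that the unrestricted MLE exists, is unique and is uniformly consistent. A lower bound shows that the rate and the required number of games are optimal in $n$, $k$ and $N$.
- We show that the likelihood increases strictly along every segment towards the MLE, as long as the strengths stay above a fixed floor. This gives a globally convergent algorithm.
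- We derive the limiting distribution of the MLE, with an explicit variance estimator, at the same sample size.

### 1.1 Related work

Huang, Weng and Lin (2006) gave a minorization–maximization (MM) algorithm for (1), in the manner of Hunter (2004). Their convergence theory concerns stationary points and gives global optimality only for special designs. Huang, Lin and Weng (2008) introduced other team models that lead to convex problems. Coyette et al. (2026) proposed faster iterations for team models, and left open both global convergence and the effect of team size. To our knowledge, no entrywise rate or limiting distribution with growing $n$ was known in (1) for any $k\ge2$.

The case $k=1$ is well understood. Simons and Yao (1999) treated round robins. Chen et al. (2019), Chen, Gao and Zhang (2022) and Gao, Shen and Zhang (2023) treated sparse random graphs. Han, Luo and Xu (2026) and Yang and Ma (2026) treated general graphs. These papers use the concavity and the Laplacian structure of the classical model. General results for $M$-estimators do not cover our setting either. For instance, He and Shao (2000) require the squared dimension to be smaller than the sample size, and Lei, Bickel and El Karoui (2018) study convex linear regression.

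Several of our techniques come from earlier work. The approximation of an inverse information matrix by a simple matrix is due to Simons and Yao (1998). Yan (2025) combines such an approximation with a coarse likelihood bound, a Newton iteration and Taylor expansions of the score, in a Bradley–Terry model with covariates. Our proofs use the same combination. The removal of one observation at a time follows El Karoui et al. (2013). Han, Luo and Xu (2026) localize the MLE through a surrogate problem, and Mei, Bai and Montanari (2018) compare empirical and population landscapes. The main new steps are a self-bounding estimate for the influence of one game (Lemma 3) and a comparison of landscapes that is accurate at all distances from the MLE (Lemmas 5–7).

Section 2 describes the estimator, and Section 3 states the main results. Section 4 treats other team models, and Section 5 concludes. The proofs are in the Appendix.

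## 2 Maximum likelihood estimation

Label the players $1,\dots,n$ and let $1\le k\le n/2$. Since (1) is scale invariant, we use the parameter set
$$
\Pi=\Big\{\pi\in(0,\infty)^n:\sum_i\pi_i=n\Big\}.
$$
Let $\kappa\ge1$ be a fixed constant.

**Assumption 1.** The true parameter $\pi^*\in\Pi$ satisfies $1/\kappa\le\pi_i^*\le\kappa$ for all $i$.

**Assumption 2.** The $N$ games are independent and identically distributed. The two teams in a game are disjoint sets of size $k$, drawn with density $\rho\in[1/\kappa,\kappa]$ relative to the uniform law on such pairs. The winner follows (1). Either $\rho\equiv1$ or $k\le\kappa$.

Thus uniform schedules are allowed for every team size. For bounded teams the schedule may be nonuniform. It may, for instance, favor evenly matched teams.

Let $W_e$ and $L_e$ be the winners and losers of game $e$, and let $S_e=W_e\cup L_e$. The log-likelihood is
$$
\ell(\pi)=\sum_{e=1}^N\{\log\pi(W_e)-\log\pi(S_e)\},
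$$
and the MLE $\hat\pi$ is its maximizer over $\Pi$. The likelihood equations are $U_i(\pi)=U_i'(\pi)$, where
$$
U_i(\pi)=\sum_{e:\,i\in W_e}\frac1{\pi(W_e)},\qquad U'_i(\pi)=\sum_{e:\,i\in S_e}\frac1{\pi(S_e)}.
$$

We next consider computation. By Jensen's inequality and the concavity of the logarithm,
$$
\ell(\pi')-\ell(\pi)\ge Q(\pi'\mid\pi):=\sum_i\{\pi_iU_i(\pi)\log(\pi'_i/\pi_i)-U_i'(\pi)(\pi_i'-\pi_i)\}.
$$
Maximizing $Q$ without constraints gives the update $\pi_i\leftarrow\pi_iU_i/U_i'$ of Huang, Weng and Lin. We impose a floor $\alpha>0$ and iterate
$$
\pi^{t+1}\in\arg\max_{\pi'\in\Pi_\alpha}Q(\pi'\mid\pi^t),\qquad \Pi_\alpha=\{\pi\in\Pi:\min_i\pi_i\ge\alpha\}. \tag{2}
$$
If every player has won a game, then $\pi_i^{t+1}=\max\{\alpha,\pi_i^tU_i/(U_i'+\mu)\}$, where the scalar $\mu$ makes the sum equal to $n$.

## 3 Theoretical properties

Write $\|\cdot\|$ for the Euclidean norm and the operator norm. The positive constants $c$ and $C$ may change from line to line. They depend only on $\kappa$ unless we say otherwise, and never on $n$, $k$ or $N$. The quantity
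$$
\lambda=\frac{N}{kn}
$$
is the order of the Fisher information per player.

### 3.1 Consistency

The proof has two stages. In the first, we construct a root of the likelihood equations by a Newton iteration with clipped arguments. Clipping makes the iteration a contraction. We bound each coordinate of its fixed point by combining a martingale inequality with a calculation of the bias. In the second stage, we show that every other point of $\Pi$ has a smaller likelihood.

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold and $\lambda\ge C\log n$. With probability at least $1-Cn^{-10}$, the MLE exists, is unique, and satisfies*
$$
\|\hat\pi-\pi^*\|_\infty\le C\sqrt{\frac{\log n}{\lambda}}=C\sqrt{\frac{kn\log n}{N}}.
$$

For $k=1$ this is the known rate. In general, a player takes part in $d=2kN/n$ games on average, and the error is of order $k(\log n/d)^{1/2}$. The next theorem shows that this cannot be improved, and that $N/(kn\log n)\to\infty$ is necessary for uniform consistency.

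**Theorem 2.** *Let $n$ be sufficiently large. Consider any rule, possibly adaptive, for scheduling $N$ games between teams of size $k$, and any estimator $\tilde\pi$. There is a $\pi^*\in\Pi\cap[1/2,2]^n$ under which*
$$
\mathbb P\Big(\|\tilde\pi-\pi^*\|_\infty\ge c\min\{1,\sqrt{\log n/\lambda}\}\Big)\ge\tfrac14,
$$
*where $c$ is an absolute constant.*

Theorem 1 and the triangle inequality give a result on ranking.

**Corollary 1.** *Under the conditions of Theorem 1, suppose that the $r$th and $(r+1)$th largest strengths differ by more than $C(\log n/\lambda)^{1/2}$. Then the MLE recovers the set of the $r$ strongest players with probability at least $1-Cn^{-10}$.*

### 3.2 Global convergence

In the population, the derivative of the log-likelihood in the direction of $\pi^*$ is a weighted sum of $\chi^2$-divergences, and so is nonnegative. We transfer this property to the sample, with $\hat\pi$ in place of $\pi^*$.

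**Theorem 3.** *Suppose that Assumptions 1 and 2 hold, and fix $0<\alpha\le1/(2\kappa)$. There is a constant $C=C(\kappa,\alpha)$ such that, if $\lambda\ge C\log n$, then with probability at least $1-Cn^{-10}$ we have $\hat\pi\in\Pi_\alpha$ and*
$$
\nabla\ell(\pi)^\top(\hat\pi-\pi)>0\qquad\text{for all }\pi\in\Pi_\alpha\setminus\{\hat\pi\}.
$$
*On this event, $\hat\pi$ is the only Karush–Kuhn–Tucker point of $\ell$ on $\Pi_\alpha$, and (2) converges to $\hat\pi$ from every starting point in $\Pi_\alpha$.*

No upper bound is imposed on the strengths. The limit does not depend on $\alpha$ and is the unrestricted MLE.

### 3.3 Asymptotic normality

Let $V=\{h\in\mathbb R^n:\sum_ih_i=0\}$, and let $P$ be the orthogonal projection onto $V$. Let $I$ be the Fisher information of one game, viewed as an operator on $V$. Write $1_A$ for the indicator vector of a set $A$, and put $w_i=I^{-1}P1_{\{i\}}$.

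We show that the MLE differs from its linearization by $O_p(1/\lambda)$, and we approximate $I^{-1}$ by a diagonal matrix. For $i\in S_e$, let $A_{ei}$ be the team of $i$ and $B_{ei}$ the opposing team. Define
$$
\hat v_i=\sum_{e:\,i\in S_e}\frac{\hat\pi(B_{ei})}{\hat\pi(A_{ei})\,\hat\pi(S_e)^2}.
$$

**Theorem 4.** *Under the conditions of Theorem 1, as $n\to\infty$,*
$$
\hat\pi_i-\pi_i^*=N^{-1}w_i^\top\nabla\ell(\pi^*)+O_p(1/\lambda).
$$
*For any fixed number of distinct players, the variables $\hat v_i^{1/2}(\hat\pi_i-\pi^*_i)$ converge jointly in distribution to independent standard normal variables. Moreover, $\hat v_i\,(w_i)_i/N\to1$ in probability.*

**Remark 1.** The number $(w_i)_i/N$ is the Cramér–Rao bound for $\pi_i$ when $\rho$ is held fixed. Hence $\hat\pi_i$ is efficient. The interval $\hat\pi_i\pm1.96\,\hat v_i^{-1/2}$ needs neither a matrix inversion nor a bias correction.

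## 4 Extension to logistic and probit team models

Suppose now that
$$
\mathbb P(A\text{ beats }B)=F\big(\{\beta(A)-\beta(B)\}/k\big),\qquad\beta\in V. \tag{3}
$$
Here $F$ is a fixed, three times continuously differentiable distribution function with $F'>0$, $F(-t)=1-F(t)$ and $\log F$ concave. For fixed $k$, this includes the logistic team model used by Coyette et al. (2026). It also includes the static TrueSkill likelihood without draws (Herbrich, Minka and Graepel, 2006). Put $\iota=(F')^2/\{F(1-F)\}$.

**Theorem 5.** *Suppose that $\|\beta^*\|_\infty\le\kappa$ and that Assumption 2 holds with (3) in place of (1). Then Theorems 1 and 4 hold for the MLE $\hat\beta\in V$, with constants that also depend on $F$, and with*
$$
\hat v_i=k^{-2}\sum_{e:\,i\in S_e}\iota\big(\{\hat\beta(W_e)-\hat\beta(L_e)\}/k\big).
$$

## 5 Summary and discussion

We have determined the optimal entrywise rate in the team model (1) for every team size. The MLE attains this rate, is efficient, and can be computed by a globally convergent iteration.

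Some questions remain. First, Theorem 3 does not exclude stationary points at which some strengths tend to zero with $n$, although Theorem 1 shows that they cannot be global maximizers. Second, we have not tracked the dependence of the constants on $\kappa$. Third, our upper bounds use the randomness of the schedule, and fixed schedules would need other arguments.

## Appendix: Proofs

We may assume that $n$ is large. "With high probability" means with probability at least $1-Cn^{-10}$. Outside Section A.6 we assume $\lambda\ge C\log n$ with $C$ sufficiently large.

### A.1 Preliminaries

We use the following standard results.

- **(T1)** A convex function of a sum sampled without replacement has expectation at most that under sampling with replacement (Hoeffding, 1963).
- **(T2)** Two nonincreasing functions of disjoint blocks of a uniformly permuted vector have nonpositive covariance (Joag-Dev and Proschan, 1983).
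- **(T3)** For independent centered symmetric $n\times n$ matrices with $\|Y_e\|\le b$ and $\|\sum\mathbb EY_e^2\|\le v$, we have $\mathbb P(\|\sum Y_e\|\ge t)\le2n\exp\{-t^2/(2v+bt)\}$ (Tropp, 2012). The bound holds without the factor $n$ for a scalar martingale whose increments are bounded by $b$ and whose conditional variances sum to at most $v$ (Freedman, 1975).
- **(T4)** If $Z$ is a function of the games and $Z_e$ does not depend on game $e$, then $\operatorname{Var}Z\le\sum_e\mathbb E(Z-Z_e)^2$. This is the Efron–Stein inequality.
- **(T5)** For $\Lambda$-Lipschitz functions $f_e$ on $\mathbb R^2$ and independent random signs, $\mathbb E\sup\sum_e\epsilon_ef_e(x_e)\le\sqrt2\Lambda\,\mathbb E\sup\sum_{e,j}\epsilon_{ej}x_{ej}$. The suprema run over any subset of $(\mathbb R^2)^N$ (Maurer, 2016).
- **(T6)** If $Z=\sup_f|\sum_e\{f(z_e)-\mathbb Ef\}|$, with $|f|\le b$ and $N\operatorname{Var}f\le v$, then $Z\le C(\mathbb EZ+\sqrt{vt}+bt)$ with probability at least $1-e^{-t}$ (Bousquet, 2002).
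- **(T7)** A class of $[0,1]$-valued functions whose subgraphs have VC dimension at most $n$ satisfies $\mathbb E\sup_f|\sum_e\epsilon_ef(z_e)|\le C\sqrt{nN}$ (van der Vaart and Wellner, 1996, Theorems 2.6.7 and 2.14.1).

Write $z=(W,L)$ for a generic game and $S=W\cup L$. The law of $z$ has density between $c$ and $C$ relative to the uniform law $\mathbb P_0$ on ordered pairs of disjoint $k$-sets. Define
$$
X_z=P(1_W,1_L)/k\in\mathbb R^{n\times2},\qquad a_z=(\pi^*(W),\pi^*(L))/k,
$$
and let $p(y)=y_1/(y_1+y_2)$ and $l=\log p$. Then $\|X_z\|\le k^{-1/2}$. For $h\in V$ we have $X_z^\top h=(h(W),h(L))/k$ and $\ell(\pi^*+h)=\sum_el(a_e+X_e^\top h)$. Put
$$
g_z(h)=X_z\nabla l(a_z+X_z^\top h),\qquad J_z(h)=-X_z\nabla^2l(a_z+X_z^\top h)X_z^\top.
$$
The first three derivatives of $l$ at $a_z+X_z^\top h$ are bounded by $C$ when $\|h\|_\infty\le1/(2\kappa)$. The likelihood identities give $\mathbb Eg_z(0)=0$ and $I=\mathbb EJ_z(0)=\mathbb Eg_z(0)g_z(0)^\top$. We drop the subscript $z$ when convenient.

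For $h\in V$ and $m=\|h\|^2/(kn)$, (T1) gives
$$
\mathbb E|X^\top h|^2\le Cm,\qquad \mathbb E|X^\top h|^4\le Cm(\|h\|_\infty^2/k^2+m). \tag{4}
$$
Under $\mathbb P_0$, given the team of player $j$, each team sum of $h$ has mean $O(|h_j|)$ and variance $O(k\|h\|^2/n)$. Hence
$$
\mathbb E\big[1\{j\in S\}|X^\top h|^2\big]\le C(h_j^2+k\|h\|^2/n)/(kn). \tag{5}
$$
For $w\in V$ we also have $|X^\top w|\le k^{-1}\sum_{j\in S}|w_j|$.

Let $\bar I$ be the unprojected information matrix,
$$
\bar I=\mathbb E\big[p(a)\{1-p(a)\}uu^\top\big],\qquad u=1_W/\pi^*(W)-1_L/\pi^*(L).
$$
Then $I=P\bar IP$. The diagonal entries $D_i=\bar I_{ii}$ are of order $1/(kn)$.

**Lemma 1.** *The eigenvalues of $I$ lie between $c/(kn)$ and $C/(kn)$. Moreover,*
$$
\|w_i-P1_{\{i\}}/D_i\|\le Ck\sqrt n,\qquad\|w_i\|_1\le Ckn.
$$

*Proof.* The upper bound on the eigenvalues follows from (4). For the lower bound, let $h\in V$, $x=X^\top h$ and $Y=x_1a_2-x_2a_1$. Then $h^\top Ih\ge c\,\mathbb E_0Y^2$.

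We have $Y=\pi^*(S)v(W)/k^2$, where $v=h-\{h(S)/\pi^*(S)\}\pi^*$. Since $v(S)=0$,
$$
\mathbb E_0[v(W)^2\mid S]\ge\frac14\sum_{i\in S}v_i^2\ge\frac ck\sum_{i<j;\ i,j\in S}(b_i-b_j)^2,\qquad b_i=h_i/\pi_i^*.
$$
The expectation of the right side is at least $c(k/n)\|Pb\|^2$. The constraint $\sum_i\pi_i^*b_i=0$ bounds the absolute mean of $b$ by $\kappa\|Pb\|/\sqrt n$. Thus $\|h\|\le C\|Pb\|$, and
$$
\mathbb EY^2\ge c\,\mathbb E_0Y^2\ge c\|h\|^2/(kn). \tag{6}
$$

We claim that $|\bar I_{ij}|\le C/(kn^2)$ for $i\ne j$. We have $\bar I_{ij}=\mathbb E[1\{i,j\in S\}\pi^*(S)^{-2}t]$. Here $t=-1$ if $i$ and $j$ are opponents, and $t=\pi^*(S)/\pi^*(A)-1$ if both belong to the team $A$. The claim is immediate when $k\le\kappa$.

Otherwise the unordered pair of teams is uniform. Given $S$, the two players are teammates with probability $(k-1)/(2k-1)$. In that case $\pi^*(A)$ has mean $\pi^*(S)/2+O(1)$ and variance $O(k)$. A second-order expansion of the reciprocal shows that $t$ then has mean $1+O(1/k)$. Therefore $\mathbb E[t\mid S]=O(1/k)$, which proves the claim.

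It follows that all entries of $\bar IP1_{\{i\}}/D_i-1_{\{i\}}$ are $O(1/n)$. Applying $I^{-1}P$ gives the Euclidean bound. The $\ell_1$ bound follows from $\|\cdot\|_1\le\sqrt n\|\cdot\|$. ∎

**Lemma 2.** *Let $Q_z$ be symmetric $2\times2$ matrices with $\|Q_z\|\le\Lambda$. For $0<\eta\le1$,*
$$
\mathbb P\Big(\Big\|\sum_eX_eQ_eX_e^\top-N\,\mathbb EXQX^\top\Big\|>\eta\lambda\Big)\le2ne^{-c_\Lambda\eta^2\lambda}.
$$

*Proof.* By (4), we can apply (T3) with $b=2\Lambda/k$ and $v=C\Lambda^2\lambda/k$. ∎

### A.2 The Newton iteration

Fix a small constant $\delta\le1/(8\kappa)$. In this section, $C_0$ denotes constants that do not depend on $\delta$. Choose an odd $C^2$ function $\chi$ with $\chi(t)=t$ for $|t|\le\delta$, $0\le\chi'\le1$, $|\chi|\le2\delta$ and $\chi''$ bounded. Let $\psi(\theta)=P\chi(\theta)$, with $\chi$ applied to each coordinate, so that $\|\psi(\theta)\|_\infty\le4\delta$. For a set $E$ of games and $\theta\in V$, define
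$$
T_E(\theta)=\psi(\theta)+(NI)^{-1}\sum_{f\in E}g_f(\psi(\theta)),\qquad H_E(h)=\sum_{f\in E}J_f(h).
$$
The derivative of $T_E$ is $\{\mathrm{Id}-(NI)^{-1}H_E(\psi(\theta))\}P\operatorname{diag}\chi'(\theta)$.

Let $\mathcal G_e$ be the event that
$$
\Big\|\sum_{f\ne e}X_fX_f^\top\Big\|\le C_0\lambda,\qquad\Big\|\sum_{f\ne e}J_f(0)-NI\Big\|\le\delta\lambda.
$$
It does not depend on game $e$. Since $N\le\lambda n^2$, Lemma 2 gives $\mathbb P(\mathcal G_e^c)\le N^{-50}$.

On $\mathcal G_e$, let $E$ consist of all games, or of all games except $e$. For $\|h\|_\infty\le4\delta$,
$$
\|H_E(h)-NI\|\le C_0(\delta\lambda+1)\le\tfrac12\lambda_{\min}(NI), \tag{7}
$$
provided that $\delta$ is small. So $T_E$ is a contraction on $V$ with factor $1/2$.

Let $\hat\theta$ be the fixed point for all games on $\bigcup_e\mathcal G_e$. Let $\theta^e$ be the fixed point without game $e$ on $\mathcal G_e$. Set each to zero elsewhere. Both have norm at most $CN$. All variables integrated in Sections A.2 and A.3 are bounded by $CN^{10}$, so the events $\mathcal G_e^c$ contribute negligible amounts to expectations. We omit these amounts.

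Write $\hat h=\psi(\hat\theta)$ and $h^e=\psi(\theta^e)$. Let $\mathbb E_e$ denote expectation over game $e$ alone.

**Lemma 3.** *On $\mathcal G_e$, let $\Delta=\hat\theta-\theta^e$ and $\Delta'=\hat h-h^e$. Let $M$ be the derivative at $\theta^e$ of the map without game $e$. Then*
$$
\|\Delta'\|\le\|\Delta\|\le s:=\frac C{\lambda\sqrt k},\qquad\Delta=(\mathrm{Id}-M)^{-1}\{(NI)^{-1}g_e(\hat h)+r\},
$$
*where, for every $u\in V$ that does not depend on game $e$,*
$$
\mathbb E_e(u^\top\Delta)^2\le\frac{C\|u\|^2}{N\lambda},\qquad\mathbb E_e(u^\top r)^2\le\frac{C\|u\|^2}{N\lambda^3}.
$$

*Proof.* Let $E$ omit game $e$. Then $\Delta=T_E(\hat\theta)-T_E(\theta^e)+(NI)^{-1}g_e(\hat h)$, and the contraction property gives the norm bound. Taylor's formula gives $\Delta'=P\operatorname{diag}\chi'(\theta^e)\Delta+Pq'$ with $|q_j'|\le C\Delta_j^2$. It also gives the stated representation, with
$$
r=\{\mathrm{Id}-(NI)^{-1}H_E(h^e)\}Pq'+(NI)^{-1}\sum_{f\ne e}X_fq_f,\qquad|q_f|\le C|X_f^\top\Delta'|^2.
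$$

Let $\Gamma$ be the supremum of $\mathbb E_e(v^\top\Delta)^2$ over unit vectors $v\in V$. It is finite, and $\mathbb E_e\Delta_j^2\le\Gamma$. For any $b$ not depending on game $e$, the Cauchy–Schwarz inequality gives $(b^\top q')^2\le Cs^2\sum_jb_j^2\Delta_j^2$. Hence
$$
\mathbb E_e(b^\top q')^2\le Cs^2\Gamma\|b\|^2,\qquad\mathbb E_e|X_f^\top\Delta'|^2\le C\Gamma/k\quad(f\ne e).
$$
Let $u\in V$ be a unit vector and put $u'=(NI)^{-1}u$, so that $\|u'\|\le C/\lambda$. Then
$$
\Big(\sum_{f\ne e}u'^\top X_fq_f\Big)^2\le C\sum_{f\ne e}|X_f^\top\Delta'|^2\ \sum_{f\ne e}|X_f^\top u'|^2|X_f^\top\Delta'|^2.
$$
The first sum is at most $C\lambda s^2$. The second has $\mathbb E_e$-expectation at most $C\Gamma/\lambda$. Therefore $\mathbb E_e(u^\top r)^2\le Cs^2\Gamma$. By (4),
$$
\mathbb E_e\{u^\top(NI)^{-1}g_e(\hat h)\}^2\le C\,\mathbb E_e|X_e^\top u'|^2\le C/(N\lambda). \tag{8}
$$
The operator $(\mathrm{Id}-M)^{-1}$ has norm at most 2 and does not depend on game $e$. We conclude that $\Gamma\le C/(N\lambda)+Cs^2\Gamma$. Since $s^2\le C/\lambda^2$ is small, both bounds follow. ∎

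**Lemma 4.** *We have $\max_i|\mathbb E\hat\theta_i|\le C/\lambda$ and*
$$
\mathbb E\big[1\{j\in S_e\}|X_e^\top h^e|^2\big]\le C/(n\lambda)\qquad\text{for all }j. \tag{9}
$$
*With high probability, $\|\hat\theta\|_\infty\le C(\log n/\lambda)^{1/2}$.*

*Proof.* Let $\beta=\max_i|\mathbb E\hat\theta_i|$ and $\bar m=\max_j\mathbb E(h_j^1)^2$. By (T4) and Lemma 3, $\operatorname{Var}\hat\theta_j\le C/\lambda$. Since $\chi$ is 1-Lipschitz and $\chi(t)^2\le2\delta|t|$, we have $\mathbb E\chi(\hat\theta_j)^2\le C/\lambda+4\delta\beta$. Centering, and then removing game 1, gives
$$
\bar m\le C/\lambda+32\delta\beta. \tag{10}
$$
By (5) and independence, the left side of (9) is at most $C_0\bar m/n$.

The fixed point equation and the exchangeability of the games give
$$
\mathbb E\hat\theta_i=\mathbb E[\hat h_i+w_i^\top g_1(\hat h)].
$$
Lemma 1 gives $\mathbb E|X_1^\top w_i|\le C\|w_i\|_1/n\le Ck$. Replacing $\hat h$ by $h^1$ therefore changes the right side by at most $s+Ck\cdot s/\sqrt k\le C/\lambda$.

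Now integrate over game 1 and expand $g_1$ at zero. The constant term vanishes. The linear term is $-w_i^\top Ih^1=-h_i^1$, which cancels $h_i^1$. The remainder is at most
$$
C_0\,\mathbb E|X_1^\top w_i||X_1^\top h^1|^2\le C_0k^{-1}\|w_i\|_1\bar m/n\le C_0\bar m.
$$
Thus $\beta\le C/\lambda+C_0\bar m$. For small $\delta$, this and (10) give $\beta+\bar m\le C/\lambda$, which proves the first two claims.

Let $\mathcal F_e$ be generated by the first $e$ games. The Doob martingale of $\hat\theta_i$ has increments
$$
d_e=\mathbb E[\hat\theta_i-\theta_i^e\mid\mathcal F_e]-\mathbb E[\hat\theta_i-\theta_i^e\mid\mathcal F_{e-1}].
$$
Put $\gamma_e=\mathbb P(\mathcal G_e^c\mid\mathcal F_{e-1})=\mathbb P(\mathcal G_e^c\mid\mathcal F_e)$. By Lemma 3,
$$
|d_e|\le2s+CN\gamma_e,\qquad\mathbb E[d_e^2\mid\mathcal F_{e-1}]\le C/(N\lambda)+CN^2\gamma_e.
$$
By Markov's inequality, all $\gamma_e$ are at most $N^{-10}$ with probability at least $1-N^{-39}$. Apply (T3) to the martingale $\sum_ed_e1\{\gamma_e\le N^{-10}\}$, with $b=v=C/\lambda$. A union bound over $i$ completes the proof. ∎

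From now on, $\hat\pi$ denotes $\pi^*+\hat\theta$; Section A.5 shows that it is the MLE. With high probability $\|\hat\theta\|_\infty\le\delta$, so that $\hat h=\hat\theta$ and $\sum_eg_e(\hat\theta)=0$. By (7), $\ell$ is strictly concave on the part of $\Pi$ within $\ell_\infty$-distance $4\delta$ of $\pi^*$. Hence, with high probability,
$$
P\nabla\ell(\hat\pi)=0,\qquad\ell(\hat\pi)\ge\ell(\pi^*),\qquad\|\hat\pi-\pi^*\|_\infty\le C\sqrt{\log n/\lambda}. \tag{11}
$$

### A.3 Proof of Theorem 4

Write $w=w_i$ and $R=\hat\theta_i-N^{-1}\sum_ew^\top g_e(0)$. Lemma 4 gives $|\mathbb ER|\le C/\lambda$. We show that $\operatorname{Var}R\le C/\lambda^2$.

We have $|X_f^\top w|^2\le k^{-2}\|w\|_1\sum_{j\in S_f}|w_j|$. By (9) and Lemma 1,
$$
\mathbb E|X_f^\top w|^2|X_f^\top h|^2\le Cn/\lambda \tag{12}
$$
for $h=h^f$. The same bound holds for $h=\hat h$ and $h=h^e$, because $|X_f^\top(h-h^f)|\le2s/\sqrt k$ and $\mathbb E|X_f^\top w|^2\le Ckn$.

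Let $R_e$ be defined as $R$ is, but with $\theta^e_i$ in place of $\hat\theta_i$ and without the term for game $e$. Put $v=P1_{\{i\}}$ and $u=(\mathrm{Id}-M^\top)^{-1}v$. By Lemma 3,
$$
R-R_e=u^\top r+(u-v)^\top(NI)^{-1}g_e(\hat h)+N^{-1}w^\top\{g_e(\hat h)-g_e(0)\}.
$$
The first term has mean square at most $C/(N\lambda^3)$. By (12), the third has mean square at most $Cn/(N^2\lambda)\le C/(N\lambda^2)$. By (8), the second has mean square at most $C\,\mathbb E\|u-v\|^2/(N\lambda)$.

With $E$ omitting game $e$, we have
$$
\|u-v\|\le2\|M^\top v\|\le2N^{-1}\|\{NI-H_E(h^e)\}w\|.
$$
Independence of the games gives
$$
\mathbb E\|\{NI-H_E(0)\}w\|^2\le2+2N\,\mathbb E\|J_z(0)w\|^2\le CNn.
$$
Also, $\{H_E(0)-H_E(h^e)\}w=\sum_{f\ne e}X_fq_f$ with $|q_f|\le C|X_f^\top w||X_f^\top h^e|$. On $\mathcal G_e$ its squared norm is at most $C\lambda\sum_f|q_f|^2$. By (12), this has mean at most $CNn$. Therefore $\mathbb E\|u-v\|^2\le Cn/N\le C/\lambda$. Now (T4) gives $\operatorname{Var}R\le C/\lambda^2$, which proves the expansion.

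The linear terms are sums of independent centered variables of size $O(1/\lambda)$. By Lemma 1, their covariances are
$$
(w_i)_j/N=(1\{i=j\}+O(n^{-1/2}))/(ND_i),
$$
and $ND_i$ is of order $\lambda\to\infty$. The Lindeberg theorem gives joint normality with the normalization $(ND_i)^{1/2}$.

It remains to treat $\hat v_i$. The same sum evaluated at $\pi^*$ has mean $ND_i$ and variance at most $C\lambda$. With high probability, it differs from $\hat v_i$ by at most
$$
Ck^{-2}\sum_e1\{i\in S_e\}|X_e^\top\hat h|.
$$
By (9), Lemma 3 and the Cauchy–Schwarz inequality, this has mean at most $C\sqrt\lambda$. Hence $\hat v_i/(ND_i)\to1$ in probability. ∎

### A.4 Comparing the sample and the population

**Lemma 5.** *Let $f_z:\mathbb R^2\to\mathbb R$ be $\Lambda$-Lipschitz. Suppose that $|f_z(x)-x^\top Q_zx|\le\Lambda|x|^3$ for $|x|\le1$, where $\|Q_z\|\le\Lambda$. Let $\eta>0$, and allow constants to depend on $\Lambda$ and $\eta$. With high probability,*
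$$
\Big|\sum_ef_e(X_e^\top h)-N\,\mathbb Ef_z(X_z^\top h)\Big|\le\eta\lambda\|h\|^2\qquad\text{for all }h\in V\text{ with }\|h\|\le2n.
$$

*Proof.* Fix a small $t\le1/2$ and let $\tau=t^3$. Let $b$ be the projection onto $V$ of the vector $(h_i1\{|h_i|>\tau\})_i$, and let $b'=h-b$. Then
$$
\|b\|,\|b'\|\le\|h\|,\qquad\|b\|_1\le2\|h\|^2/\tau,\qquad|X_z^\top b'|\le3\tau.
$$
Write $Q(x)=x^\top Q_zx$. For every $x$ and every $|y|\le3\tau$,
$$
f_z(x+y)=f_z(x)+Q(x+y)-Q(x)+O\big(\Lambda t(|x|^2+|y|^2)\big), \tag{13}
$$
with an absolute implied constant. For $|x|\le t$ this follows from the cubic bound. For $|x|>t$ the error is at most $C\Lambda\tau(1+|x|)\le C\Lambda t|x|^2$.

Apply (13) with $x=X^\top b$ and $y=X^\top b'$. By (4) and Lemma 2, the errors contribute at most $\eta\lambda\|h\|^2/3$ if $t$ is small. Lemma 2 gives the same bound for the deviations of the quadratic terms.

It remains to treat $f_z(X_z^\top b)$. Let $Z_R$ be the supremum of its absolute centered sum over $b\in V$ with $\|b\|_1\le R$. Symmetrization, (T5) and Bernstein's inequality give
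$$
\mathbb EZ_R\le\frac{CR}k\,\mathbb E\max_j\Big|\sum_e(\epsilon_{e1}1\{j\in W_e\}+\epsilon_{e2}1\{j\in L_e\})\Big|\le CR\sqrt{\lambda\log n}.
$$
Each summand is at most $CR$, and the sum has variance at most $CR^2\lambda$. By (T6), $Z_R\le CR\sqrt{\lambda\log n}$ with probability at least $1-n^{-11}$.

If $b=0$ the term vanishes. Otherwise $\tau<\|h\|\le2n$. A union bound over $O(\log n)$ dyadic values of $R$ then bounds the term by $C\|h\|^2\sqrt{\lambda\log n}$. This is at most $\eta\lambda\|h\|^2/3$. ∎

Let $\mathcal A=[1/(2\kappa),2\kappa]^2$. Call a Lipschitz function $G:\mathcal A\times\mathbb R^2\to\mathbb R$ *admissible* if it has three bounded derivatives on $\{|y-a|\le1/(8\kappa)\}$ and
$$
G(a,a)=0,\qquad\nabla_yG(a,a)=-\nabla l(a).
$$
Put $\hat a_e=(\hat\pi(W_e),\hat\pi(L_e))/k$.

**Lemma 6.** *Let $G$ be admissible and $\eta>0$, and allow constants to depend on both. With high probability, for all $h\in V$ with $\|h\|\le2n$,*
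$$
\sum_eG(\hat a_e,\hat a_e+X_e^\top h)\ge N\,\mathbb EG(a_z,a_z+X_z^\top h)-\eta\lambda\|h\|^2.
$$

*Proof.* Let $\tilde G(a,x)=G(a,a+x)+x^\top\nabla l(a)$. The added term sums to zero on the left by (11). It has mean zero on the right because $\mathbb Eg_z(0)=0$.

For every $a$, both $\tilde G$ and its $x$-gradient vanish at $x=0$. Hence
$$
|\tilde G(a,x)-\tilde G(a',x)|\le C|a-a'||x|^2,
$$
by Taylor's formula for $|x|\le1/(8\kappa)$ and by the Lipschitz property otherwise. Replacing $\hat a_e$ by $a_e$ thus costs at most $C\|\hat\pi-\pi^*\|_\infty\lambda\|h\|^2\le\eta\lambda\|h\|^2/2$. Now apply Lemma 5 to $f_z=\tilde G(a_z,\cdot)$ with $\eta/2$. ∎

We turn to the population. Let $\varepsilon=1/\{12(1+\kappa^2)\}$, and let $K\ge8\kappa$ be a large constant. From here on, $c$ and $C$ do not depend on $K$, whereas $c_K$ and $C_K$ may. For $y\in\mathbb R^2$, let $y_+=y_1^++y_2^+$ and define
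$$
\tilde p(y)=\frac{y_1^+}{\max(y_+,\varepsilon)},\qquad\omega_0(y)=\min\{1,(2-y_+/\varepsilon)^+\},
$$
$$
\omega_1(y)=\sum_{j=1}^2\min\{1,(2y_j/K-1)^+\}\,\min\{1,(1+y_{3-j}^+)/K\}.
$$
These functions are Lipschitz. The penalty $\omega_0$ detects games between two very weak teams, and $\omega_1$ detects very strong teams.

Let $\mathcal U$ be the set of vectors with sum $n$ and entries in $[-1,2Kk]$. For $v\in\mathcal U$, put $y=(v(W),v(L))/k$ and
$$
\sigma=\mathbb E\left[\frac{\{\tilde p(y)-p(a_z)\}^2}{1+\min(y_1^+,y_2^+)}1\{y_+\ge\varepsilon\}\right],\qquad q=\mathbb P_0(y_1\le2\varepsilon).
$$

**Lemma 7.** *For large $K$ and all $v\in\mathcal U$,*
$$
\mathbb P_0(y_1\le t,\ y_2\ge1/2)\ge\mathbb P_0(y_1\le t)/(25K)\qquad\text{for all }t, \tag{14}
$$
*and*
$$
\mathbb E\omega_1(y)\le C\sigma/K,\qquad\mathbb E\omega_0(y)\le CKq\sigma,\qquad\|v-\pi^*\|^2/(kn)\le C_K\sigma.
$$

*Proof.* We have $\|v\|_1\le3n$ and $\|v\|^2\le6Kkn$. Under $\mathbb P_0$, the variable $y_2$ has mean 1 and variance at most $6K$. Cantelli's inequality gives $\mathbb P_0(y_2\ge1/2)\ge1/(25K)$, and (14) follows from (T2).

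Next, $\mathbb E_0[y_2^+\mid W]\le\|v\|_1/(n-k)\le6$. Hence $\mathbb E\omega_1\le C\,\mathbb P_0(y_1\ge K/2)/K$. Given any $W$ with $y_1\ge K/2$, we have $y_2\le12$ with probability at least $1/2$. In that case $\tilde p(y)\ge K/(K+24)\ge p(a_z)+c$. So $\sigma\ge c\,\mathbb P_0(y_1\ge K/2)$, which gives the bound on $\omega_1$.

By (T2), $\mathbb E\omega_0\le Cq^2$. If $y_1\le3\varepsilon$ and $y_2\ge1/2$, then
$$
\tilde p(y)\le6\varepsilon\le p(a_z)/2. \tag{15}
$$
With (14), this gives $q\le CK\sigma$ and hence the bound on $\omega_0$.

Finally, let $h=v-\pi^*$, $m=\|h\|^2/(kn)$, $x=X^\top h$ and $Y=x_1a_2-x_2a_1$. We have $m\le CK$ and $|Y|\le C|x|$. By (4), $\mathbb E|x|^4\le CK^2m$. Together with (6), this gives
$$
\mathbb E[Y^2\,1\{|x|\le CK\}]\ge cm
$$
for a sufficiently large $C$.

Suppose that $|x|\le CK$ and $y_+\ge\varepsilon$. If $y_1,y_2\ge0$, then $\tilde p(y)-p(a)=Y/\{y_+(a_1+a_2)\}$. Otherwise $\tilde p(y)\in\{0,1\}$. In both cases the integrand of $\sigma$ is at least $c_KY^2$. Hence $m\le C_K\{\sigma+\mathbb P(y_+<\varepsilon)\}\le C_K\sigma$, by the bound on $\omega_0$. ∎

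### A.5 Proofs of Theorems 1 and 3

Given $\pi\in\Pi$, choose $t\ge1$ so that the clipped vector $\pi'_i=\min(t\pi_i,Kk)$ has sum $n$. Put
$$
h=\pi'-\hat\pi\in V,\qquad v=\pi^*+h.
$$
On the event (11), we have $\|h\|\le2n$ and $v\in\mathcal U$. If $h=0$, then no coordinate is clipped and $\pi=\hat\pi$.

Let $y^\circ_e$ and $y'_e=\hat a_e+X_e^\top h$ be the two team averages of $t\pi$ and of $\pi'$ in game $e$. They differ only in a coordinate where $y'_e$ is at least $K$. Below, $\sigma$ and $q$ refer to $v$.

**Proof of Theorem 1.** Choose $c_0>0$ such that
$$
-\log(1+\xi)\ge\Psi(\xi):=-\xi+c_0\xi^2\qquad(-1<\xi\le4\kappa^2).
$$

*Step 1: a coarse bound.* Let $p_z(\pi)=\pi(W)/\pi(S)$. The subgraph of this function is $\{(z,u):\pi^\top(1_W-u1_S)>0\}$, so these subgraphs have VC dimension at most $n$. By symmetrization and (T5)–(T7), the sums
$$
\sum_e\Psi\big(p_e(\pi)/p_e(\pi^*)-1\big)
$$
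are within $C\sqrt{nN}$ of their means, uniformly in $\pi$, with high probability.

Such a sum is at most $\ell(\pi^*)-\ell(\pi)$. Given the unordered pair of teams, the argument of $\Psi$ has mean zero. The mean of the sum is therefore at least $c_0N\,\mathbb E\{p_z(\pi)-p_z(\pi^*)\}^2$. By (11), every $\pi$ with $\ell(\pi)\ge\ell(\hat\pi)$ satisfies
$$
\mathbb E\{p_z(\pi)-p_z(\pi^*)\}^2\le C\lambda^{-1/2}.
$$
If $\pi'(W)\le3\varepsilon k$ and $\pi'(L)\ge k/2$, then no member of $W$ is clipped. As in (15), we then have $p_z(\pi)\le p_z(\pi^*)/2$. Apply (14) to $\pi'\in\mathcal U$, and use $\|v-\pi'\|_\infty\le\varepsilon$. This gives
$$
q\le\mathbb P_0(\pi'(W)\le3\varepsilon k)\le CK\lambda^{-1/2}. \tag{16}
$$

*Step 2: uniqueness.* If only team $j$ contains a clipped player, then $|p(y^\circ)-p(y')|\le\min(1,y'_{3-j}/K)$. If both teams do, then $\omega_1(y')\ge1$. Thus, in all cases,
$$
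|p(y^\circ)-\tilde p(y')|\le\omega_1(y')+\omega_0(y').
$$
Let $C_1$ bound the Lipschitz constant of $u\mapsto\Psi(u/p(a)-1)$ on $[0,1]$, for all $a\in\mathcal A$. Define
$$
G_1(a,y)=\Psi\big(\tilde p(y)/p(a)-1\big)-C_1\{\omega_0(y)+\omega_1(y)\}.
$$
Near $y=a$, the penalties vanish and $\tilde p=p$. So $G_1$ is admissible. Also,
$$
\ell(\hat\pi)-\ell(\pi)\ge\sum_eG_1(\hat a_e,y'_e).
$$

Consider the population mean of $G_1$ at $v$, given the unordered pair of teams. If $y_+\ge\varepsilon$, the values of $\tilde p$ for the two outcomes add to one. The argument of $\Psi$ then has mean zero and mean square at least $\{\tilde p(y)-p(a_z)\}^2$. If $y_+<\varepsilon$, then $\Psi\ge-C=-C\omega_0(y)$. By Lemma 7,
$$
\mathbb EG_1(a_z,a_z+X_z^\top h)\ge\sigma(c_0-C/K-CKq).
$$
Fix $K$ so that $C/K\le c_0/4$. If $\ell(\pi)\ge\ell(\hat\pi)$, then (16) gives $CKq\le c_0/4$, since $\lambda$ is large. By Lemma 7, the mean is then at least $c_K\|h\|^2/(kn)$. Lemma 6 with $\eta=c_K/2$ yields
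$$
0\ge\ell(\hat\pi)-\ell(\pi)\ge c_K\lambda\|h\|^2/2.
$$
Hence $h=0$ and $\pi=\hat\pi$. The error bound is (11). ∎

**Proof of Theorem 3.** By (11) and the choice of $C(\kappa,\alpha)$, we may assume that $\|\hat\pi-\pi^*\|_\infty\le\alpha/2$. Then $\hat\pi\in\Pi_\alpha$. For $\pi\in\Pi_\alpha$, the entries of $\pi'$ are at least $\alpha$, and those of $v$ are at least $\alpha/2$.

Scale invariance gives $\nabla\ell(\pi)^\top\pi=0$ and
$$
\nabla\ell(\pi)^\top(\hat\pi-\pi)=t\sum_e\zeta(\hat a_e,y_e^\circ),\qquad\zeta(a,y)=\frac{a_1}{y_1}-\frac{a_1+a_2}{y_1+y_2}.
$$
Each fraction that is changed by clipping is at most $4\kappa/K$, both before and after the change. In such a game $\omega_1(y')\ge1/K$. Hence $\zeta(\hat a_e,y^\circ_e)\ge G_2(\hat a_e,y_e')$, where
$$
G_2(a,y)=\zeta\big(a,\max(y,\alpha/2)\big)-8\kappa\,\omega_1(y)
$$
and the maximum is taken in each coordinate. This function is admissible.

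In the population at $v$, the maximum is inactive. Given the unordered pair of teams, the mean of $\zeta(a_z,y)$ is
$$
\frac{a_1+a_2}{y_1+y_2}\cdot\frac{\{p(y)-p(a)\}^2}{p(y)\{1-p(y)\}}=(a_1+a_2)\Big(\frac1{y_1}+\frac1{y_2}\Big)\{p(y)-p(a)\}^2.
$$
By Lemma 7, $\mathbb EG_2\ge\sigma(c-C/K)\ge c_K\|h\|^2/(kn)$ for large $K$. Lemma 6 now gives
$$
\nabla\ell(\pi)^\top(\hat\pi-\pi)\ge c_K\lambda\|h\|^2/2,
$$
which is positive unless $\pi=\hat\pi$. Since $\Pi_\alpha$ is convex, no other point satisfies the Karush–Kuhn–Tucker conditions.

For the algorithm, let $\gamma(\pi)=\max_{\pi''\in\Pi_\alpha}Q(\pi''\mid\pi)$. This function is continuous and nonnegative on the compact set $\Pi_\alpha$. At $\pi$, the function $Q(\cdot\mid\pi)$ vanishes and has gradient $\nabla\ell(\pi)$. Hence $\gamma(\pi)>0$ for $\pi\ne\hat\pi$. Each step of (2) increases $\ell$ by at least the value of $\gamma$ at the current point, and $\ell\le0$. So $\gamma$ tends to zero along the iterates, and the iterates converge to $\hat\pi$. ∎

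### A.6 Proof of Theorem 2

Let $t^2=\min(1,\log n/\lambda)/32$. Draw $b$ uniformly from $\{0,1\}^n$ subject to $b_1=0$. Let $\pi^b\in\Pi$ be proportional to $(1+tb_i)_i$; its entries lie in $[1/2,2]$. By considering the ratios $\pi_j/\pi_1$, we see that two such vectors are at $\ell_\infty$-distance at least $t/10$. An estimator with error below $t/20$ therefore determines $b$.

For $j\ge2$, let $R_j$ be the log-likelihood ratio of $b$ against the vector obtained by flipping $b_j$. The scheduling rule cancels from this ratio. A flip affects only games containing $j$. In such a game it changes a winning probability in $[1/3,2/3]$ by at most $t/(4k)$. The chain rule for Kullback–Leibler divergence gives
$$
\sum_j\mathbb ER_j\le2kN\,t^2/k^2=2n\lambda t^2.
$$
Also, $\mathbb ER_j^-\le\mathbb Ee^{-R_j}=1$. The average of the $R_j^+$ thus has mean at most $(\log n)/8+1$.

By Markov's inequality, with probability at least $1/2$, at least half of the $R_j$ are at most $(\log n)/2+4$. On this event, the posterior probability of the true $b$ is at most $\epsilon_n=2e^4\sqrt n/(n-1)$. The probability that a guess is correct and has posterior probability at most $\epsilon_n$ is at most $\epsilon_n$. Hence any guess is correct with probability at most $1/2+\epsilon_n\le3/4$. ∎

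### A.7 Proof of Theorem 5

Take $l(y)=\log F(y_1-y_2)$, and replace $\pi^*$ by $\beta^*$. Sections A.2 and A.3 use only the local smoothness of $l$ and of the summands of $\hat v_i$, the likelihood identities, (4), (5), and Lemmas 1 and 2. All of these are immediate except Lemma 1.

We now have
$$
\bar I=k^{-2}\,\mathbb E[\iota(a_1-a_2)uu^\top],\qquad u=1_W-1_L.
$$
The function $\iota$ is even. On compact sets it is Lipschitz and bounded away from zero. The eigenvalue bounds follow from $\mathbb E_0(u^\top h)^2=2k\|h\|^2/(n-1)$ for $h\in V$.

The bound $|\bar I_{ij}|\le C/(kn^2)$ is again immediate for $k\le\kappa$. For a uniform schedule, condition on $S\ni i,j$. If $i$ and $j$ are teammates, exchange $j$ with a uniformly chosen opponent. This produces the conditional law in which they are opponents, and it changes $\iota$ by $O(1/k)$. The two cases have probabilities $(k-1)/(2k-1)$ and $k/(2k-1)$, and they enter with opposite signs. Hence $\mathbb E[\iota\,u_iu_j\mid S]=O(1/k)$, and the rest of the proof of Lemma 1 applies.

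The log-likelihood is concave on $V$. By (7), it is strictly concave near the root constructed in Section A.2. That root is therefore the unique MLE. ∎
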